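\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{obs}{Observation}

\newcommand{\NP}{\textsf{NP}}
\newcommand{\MD}{\textsc{Maverick Deletion}}
\newcommand{\AD}{\textsc{Alternative Deletion}}

\title{Why is it hard to find a nicely structured\\ preference profile nearby?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bredereck, Chen, and Woeginger classified, for nine restricted domains, the
complexity of bringing a preference profile into the domain by deleting few
voters or few alternatives. We give a short, self-contained proof of the whole
classification. Its most involved part is the \NP-hardness of deleting
alternatives to reach a single-crossing profile. We derive this from
\textsc{Vertex Cover} by running two copies of bubble sort side by side, with no
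padding and no gadget that controls the order of the voters. The other fourteen
hardness results all come from one profile with three voters and four
alternatives.
\end{abstract}

\section{Introduction}

Many paradoxes and many computational difficulties of voting disappear when the
preferences have some structure. The classical structures are the following
(Section~\ref{sec:def} has the definitions).
\begin{itemize}
\item \emph{Single-peaked} profiles~\cite{Black}, and their mirror images, the
\emph{single-caved} profiles, arrange the alternatives on a line.
\item \emph{Single-crossing} profiles~\cite{Mirrlees,Roberts} arrange the voters
on a line.
\item \emph{Value-restricted} profiles~\cite{Sen} exclude a position for some
member of every triple. The \emph{best-}, \emph{medium-}, and
\emph{worst-restricted} profiles are special cases.
\item \emph{Group-separable} profiles~\cite{Inada} divide the alternatives
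recursively into two camps. They are \emph{$\beta$-restricted}~\cite{BH}.
\end{itemize}
One voter or one alternative may suffice to spoil such a structure. Each of these
nine properties~$\Pi$ therefore gives rise to two questions about a profile and a
number~$k$.
\begin{enumerate}
\item $\Pi$ \MD: does removing some set of at most $k$ voters establish~$\Pi$?
\item $\Pi$ \AD: does removing some set of at most $k$ alternatives
establish~$\Pi$?
\end{enumerate}
The main result of Bredereck, Chen, and Woeginger~\cite{BCW} is the
classification of these eighteen problems shown in Table~\ref{tab:main}.

\begin{table}[t]
\centering\small
\begin{tabular}{@{}lll@{}}
\toprule
Restriction & Maverick deletion & Alternative deletion\\
\midrule
Single-peaked, single-caved
 & \NP-complete (Thm.~\ref{thm:md}) & \textsf{P} (Thm.~\ref{thm:sp})\\
Group-separable, $\beta$-restricted
 & \NP-complete (Thm.~\ref{thm:md}) & \NP-complete (Thm.~\ref{thm:ad})\\
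Best-, medium-, worst-restricted
 & \NP-complete (Thm.~\ref{thm:md}) & \NP-complete (Thm.~\ref{thm:ad})\\
Value-restricted
 & \NP-complete (Thm.~\ref{thm:md}) & \NP-complete (Thm.~\ref{thm:ad})\\
Single-crossing
 & \textsf{P} (Thm.~\ref{thm:scmd}) & \NP-complete (Thm.~\ref{thm:scad})\\
\bottomrule
\end{tabular}
\caption{The classification of~\cite{BCW}, with pointers to the proofs given here.
The first row is due to Erd\'elyi, Lackner, and Pfandler~\cite{ELP}.}
\label{tab:main}
\end{table}

\paragraph{Results of this paper.}
We prove every entry of Table~\ref{tab:main}. The only cited result on which we
rely is the \NP-completeness of \textsc{Vertex Cover}. In particular, we need no
characterization of a domain by forbidden configurations.

Our main contribution is a new reduction for \textsc{Single-Crossing} \AD{}
(Theorem~\ref{thm:scad}). The proof in~\cite{BCW} starts from
\textsc{Maximum 2-Satisfiability}. It uses large blocks of dummy and variable
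alternatives, clause alternatives, two kinds of voters, and a case analysis of a
voter order that depends on the truth assignment. Ours uses two alternatives per
vertex, four voters per edge, one fixed voter order, and no case analysis.

The other fourteen hardness results take four reductions and four adaptations
in~\cite{BCW}. We obtain them from two reductions that plant the same
obstruction. All three of our reductions preserve the optimum exactly. The
polynomial-time cases are included for completeness, and we claim no new idea
for them.

\paragraph{Related work.}
Elkind, Lackner, and Peters~\cite{survey} survey the area. The following work is
closest to ours.
\begin{itemize}
\item Cohen, Elkind, and Lakhani~\cite{CEL} give a short hardness proof for the
variant of \textsc{Single-Crossing} \AD{} in which the voter order is
\emph{prescribed}; see also Lakhani, Peters, and Elkind~\cite{LPE}. They reverse
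an order by swaps of neighbors and briefly undo the swap of each edge. We borrow
this sequence of swaps. Their reduction does not settle the problem
of~\cite{BCW}: with one swap per step, their profile becomes single-crossing once
the voters are reordered.
\item For a free voter order, Jaeckle, Peters, and Elkind~\cite{JPE} prove that
partitioning the alternatives into $k\ge3$ single-crossing sets is \NP-complete.
Faliszewski et al.~\cite[Proposition~B.11]{FJK} transfer hardness from a
prescribed to a free order for the swap distance. The natural transfer for
alternative deletion would add a gadget that forces the voter order, replicate it
so that it survives $k$ deletions, and prove that it does force the order. Our
reduction has no such step, since the four voters of an uncovered edge fail in
\emph{every} order.
\item The ingredients of Theorems~\ref{thm:md} and~\ref{thm:ad} come
from~\cite{BCW}. The three orders of our obstruction are used there for the
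$\beta$-restricted property (Theorem~3). Moving vertices to the top, and charging
a deleted companion of a vertex to that vertex, occur there too (Theorems~2
and~4). We add the observation that this one obstruction serves eight properties
and both kinds of deletion, together with direct verifications.
\end{itemize}

\paragraph{Article outline.}
Section~\ref{sec:def} defines the domains and sets up the pattern shared by our
reductions. Section~\ref{sec:eight} treats all properties except the
single-crossing one. Section~\ref{sec:sc} treats that property and does not
depend on Section~\ref{sec:eight}. Section~\ref{sec:end} concludes.

\section{Preliminaries and basic notations}\label{sec:def}

A \emph{profile} gives each of $n$ voters a linear order of the same $m$
alternatives. We write orders as words, best alternative first. If $P$ and $Q$
are orders of disjoint sets, then $PQ$ is their concatenation.

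\subsection{Value-restricted profiles}
A triple of alternatives is \emph{best-restricted} (\emph{medium-restricted},
\emph{worst-restricted}) if one of its members is ranked first (second, third)
within the triple by no voter. A profile has one of these three properties if all
its triples have it. It is \emph{value-restricted} if each triple has at least
one of the three.

\subsection{Single-peaked profiles and single-caved profiles}
A profile is \emph{single-peaked} if the alternatives can be arranged on an
\emph{axis} along which each voter's preference first rises and then falls;
either phase may be empty. Such a profile is worst-restricted, since the member
of a triple that lies between the other two on the axis is never ranked third.

A profile is \emph{single-caved} if reversing all orders makes it single-peaked.
Reversal also exchanges best-restricted and worst-restricted profiles, and it
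commutes with deletion. So the single-caved and best-restricted problems are
equivalent to the single-peaked and worst-restricted ones, respectively, and our
proofs need not mention them again.

\subsection{Group-separable profiles}
A \emph{split} of a set of alternatives is a partition into two non-empty parts
such that every voter ranks one part entirely above the other. Which part is
higher may depend on the voter. A profile is \emph{group-separable} if every set
of at least three alternatives has a split. Equivalently, the set of all
alternatives can be split recursively down to singletons: any subset inherits a
split from the first step that separates two of its members.

A profile is \emph{$\beta$-restricted} if no two voters rank four alternatives as
$abcd$ and $bdac$. Group-separable profiles are $\beta$-restricted, because the
cuts $a|bcd$, $ab|cd$, $abc|d$ and $b|dac$, $bd|ac$, $bda|c$ are six different
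partitions. They are also medium-restricted, because the singleton in a split of
a triple is never ranked second.

\begin{obs}\label{obs:star}
A profile in which three voters rank four alternatives as
\begin{equation}\tag{$*$}\label{eq:star}
abcd,\qquad bdac,\qquad dabc
\end{equation}
has none of the eight properties defined so far.
\end{obs}

\begin{proof}
The first two orders show that it is not $\beta$-restricted. The restrictions
$abd$, $bda$, $dab$ show that it is not value-restricted. Each of the other six
properties implies value-restriction.
\end{proof}

\subsection{Single-crossing profiles}
A list of orders is \emph{single-crossing} if every pair of alternatives changes
its relative order at most once along the list. Omitting entries, or repeating an
entry in place, preserves this. A profile is \emph{single-crossing} if its voters
can be listed so that their orders form such a list.

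\subsection{Two central problems}
All eighteen problems lie in \NP. A certificate consists of the deleted set and,
where appropriate, an axis, a recursive splitting, or a list of the voters. The
remaining properties are checked on all triples or quadruples of alternatives.

A \emph{vertex cover} of a graph $G=(U,E)$ is a subset of $U$ that meets every
edge. \textsc{Vertex Cover}, the problem of deciding for given $G$ and $k$
whether $G$ has a vertex cover of size at most~$k$, is \NP-complete~\cite{GJ}.
Throughout, $U=\{1,\dots,r\}$, $E\neq\emptyset$, and $U'=\{1',\dots,r'\}$ is a
disjoint copy of~$U$.

\begin{lemma}\label{lem:cover}
Let $\Pi$ be one of the nine properties. Consider a profile whose deletable
objects (the voters, or the alternatives) are the elements of $U\cup U'$. Suppose
that
\begin{enumerate}
\item[\textup{(a)}] for each edge $\{u,v\}$, keeping only $u,v,u',v'$ gives a
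profile without~$\Pi$;
\item[\textup{(b)}] for each vertex cover $C\subseteq U$, deleting $C$ gives a
profile with~$\Pi$.
\end{enumerate}
Then $\Pi$ can be reached by at most $k$ deletions if and only if $G$ has a
vertex cover of size at most~$k$.
\end{lemma}

\begin{proof}
The ``if'' part is~(b). Conversely, suppose that deleting a set $D$ gives~$\Pi$.
By its definition, $\Pi$ survives further deletions. So by~(a), $D$ meets
$\{u,v,u',v'\}$ for each edge $\{u,v\}$. Erasing the primes turns $D$ into a
vertex cover of size at most~$|D|$.
\end{proof}

Each of our three constructions plainly takes polynomial time, so we only need to
check (a) and~(b). Note that in~(b) all of $U'$ is kept.

\section{Value-restricted, single-peaked, and group-separable properties}
\label{sec:eight}

In both reductions of this section, each edge produces a copy of~\eqref{eq:star}.

\subsection{Maverick Voter Deletion}

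\begin{theorem}\label{thm:md}
$\Pi$ \MD{} is \NP-complete if $\Pi$ is single-peaked, single-caved,
group-separable, or value-, best-, medium-, worst-, or $\beta$-restricted.
\end{theorem}

\begin{proof}
The voters are $U\cup U'$. Each edge has its own block of four alternatives, and
all voters rank the blocks one after another in the same order. The block
$\{a,b,c,d\}$ of the edge $\{u,v\}$, $u<v$, is ranked
\[
abcd\ \text{ by } u,\qquad bdac\ \text{ by } v,\qquad
dabc\ \text{ by everybody else.}
\]
The voters $u,v,u'$ form~\eqref{eq:star}, which gives~(a).

For~(b), delete a vertex cover. It suffices to show that the result is
group-separable and single-peaked. The orders that remain on a block are now
\[
\text{among }\ d(abc),\ (abc)d
\qquad\text{or among }\ ((da)b)c,\ (b(da))c .
\]
Split between the blocks, and then along the parentheses. The voters agree within
each remaining piece, so the profile is group-separable.

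In each block, mark $d$ if the first case applies, and mark $b$ otherwise. All
voters agree on the order of the marked alternatives, and all agree on the order
of the unmarked ones. Take as axis the marked alternatives from worst to best,
followed by the unmarked ones from best to worst. Every preference rises along
the first part and falls along the second, so the profile is single-peaked.
\end{proof}

\subsection{Alternative Deletion}

\begin{theorem}\label{thm:ad}
$\Pi$ \AD{} is \NP-complete if $\Pi$ is group-separable, or value-, best-,
medium-, worst-, or $\beta$-restricted.
\end{theorem}

\begin{proof}
The alternatives are $U\cup U'$, with the canonical order
$1'\,1\,2'\,2\cdots r'\,r$. There is one voter for each set $S\subseteq U$ that
is empty, a singleton, or an edge. This voter ranks $S$ first and then the other
alternatives, both in canonical order. For an edge $\{u,v\}$ with $u<v$, the
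voters $\emptyset$, $\{u,v\}$, and $\{v\}$ rank
\[
u'\,u\,v'\,v,\qquad u\,v\,u'\,v',\qquad v\,u'\,u\,v' .
\]
This is~\eqref{eq:star}, which gives~(a).

For~(b), delete a vertex cover. Each order now arises from the canonical one by
moving at most one alternative to the top. Consider a set of at least three
remaining alternatives. Within this set, its canonically last member is always
ranked first or last, so it can be split off. Its canonically first member is
always ranked first or second, so it is never last. Thus the profile is
group-separable and worst-restricted, and hence also medium-, value-, and
$\beta$-restricted.
\end{proof}

The two properties missing from Theorem~\ref{thm:ad} are tractable. This result,
and the idea of growing an axis while remembering only a few of its members, are
due to Erd\'elyi, Lackner, and Pfandler~\cite{ELP}.

\begin{theorem}\label{thm:sp}
$\Pi$ \AD{} is solvable in polynomial time if $\Pi$ is single-peaked or
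single-caved.
\end{theorem}

\begin{proof}
Assume $m\ge2$ and fix a voter~$z$. A sequence of distinct alternatives is an
axis for its members exactly if no voter ranks an inner member below both of its
neighbors. Call such a sequence \emph{good}; we seek a longest one.

In a good sequence, the member that $z$ likes least is at an end. Removing it
repeatedly shows that every good sequence of length at least two grows from a
pair by steps of the following kind: attach at one end an alternative that $z$
ranks below both current ends, such that the new consecutive triple is good.
Conversely, each such step keeps a sequence good. Indeed, $z$ ranks the attached
alternative below all members, so it is not yet one of them.

Let the \emph{state} of a sequence consist of its first two and its last two
members. The state determines which steps are allowed and to which states they
lead. We obtain a directed graph on at most $m^4$ states. It is acyclic, since
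each step lowers the worse end in the order of~$z$. A longest path that starts in
the state of a pair can thus be found in polynomial time, and it yields a longest
good sequence.
\end{proof}

\section{Single-crossing properties}\label{sec:sc}

The idea of the next reduction is to reverse $U$ and $U'$ in parallel by swaps of
neighbors. Whenever the swapped pair is an edge, we include both the voter for
whom $U$ swaps first and the voter for whom $U'$ swaps first. A single-crossing
list has room for only one of the two, unless a deletion has made one of the
swaps invisible.

\begin{theorem}\label{thm:scad}
\textsc{Single-Crossing} \AD{} is \NP-complete.
\end{theorem}

\begin{proof}
Reverse the order $1\,2\cdots r$ by bubble sort: swap $1$ past $2,\dots,r$, then
$2$ past $3,\dots,r$, and so on. Every pair is swapped exactly once. Number the
edges $e_1,\dots,e_s$ in the order in which they are swapped. Let $P_j$ and $Q_j$
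be the orders of $U$ just before and just after the swap of~$e_j$. They differ
only on the pair~$e_j$, and
\begin{equation}\label{eq:chain}
P_1,\,Q_1,\,P_2,\,Q_2,\,\dots,\,P_s,\,Q_s
\quad\text{is a single-crossing list.}
\end{equation}
Write $P'_j$ and $Q'_j$ for the copies of these orders on~$U'$. The alternatives
are $U\cup U'$, and each edge $e_j$ has four voters, with the orders
\begin{equation}\label{eq:four}
P_jP'_j,\qquad Q_jP'_j,\qquad P_jQ'_j,\qquad Q_jQ'_j .
\end{equation}

For~(a), let $e_j=\{u,v\}$. On $\{u,v,u',v'\}$, the voters~\eqref{eq:four} have
four different orders, so any list of them contains at least three changes. But
they disagree only on the two pairs $\{u,v\}$ and $\{u',v'\}$. Hence one pair
changes twice.

For~(b), delete a vertex cover $C\subseteq U$. List the voters by increasing~$j$,
and for each $j$ as in~\eqref{eq:four}. Since $C$ meets $e_j$, the orders $P_j$
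and $Q_j$ coincide on $U\setminus C$. So on the remaining alternatives,
\eqref{eq:four} is the same as
\[
P_jP'_j,\qquad P_jP'_j,\qquad Q_jQ'_j,\qquad Q_jQ'_j .
\]
By~\eqref{eq:chain}, no pair within $U\setminus C$ or within $U'$ changes twice.
The other pairs never change, since every voter ranks $U$ above~$U'$.
\end{proof}

The four voters in~(a) are an instance of the $\delta$-configuration
of~\cite{BCW13}. Table~\ref{tab:example} shows the reduction for the path with
edges $\{1,2\}$ and $\{2,3\}$. Here bubble sort visits $123$, $213$, $231$,
and~$321$.

\begin{table}[t]
\centering
\begin{tabular}{@{}ccc@{}}
\toprule
Edge & Voters & After deleting alternative $2$\\
\midrule
$\{1,2\}$ & $123\ \ 1'2'3'$ & $13\ \ 1'2'3'$\\
          & $213\ \ 1'2'3'$ & $13\ \ 1'2'3'$\\
          & $123\ \ 2'1'3'$ & $13\ \ 2'1'3'$\\
          & $213\ \ 2'1'3'$ & $13\ \ 2'1'3'$\\
\midrule
$\{2,3\}$ & $231\ \ 2'3'1'$ & $31\ \ 2'3'1'$\\
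          & $321\ \ 2'3'1'$ & $31\ \ 2'3'1'$\\
          & $231\ \ 3'2'1'$ & $31\ \ 3'2'1'$\\
          & $321\ \ 3'2'1'$ & $31\ \ 3'2'1'$\\
\bottomrule
\end{tabular}
\caption{The profile for a path on three vertices. Deleting the vertex cover
$\{2\}$ makes it single-crossing from top to bottom.}
\label{tab:example}
\end{table}

\medskip
The last entry of Table~\ref{tab:main} is proved by the algorithm
of~\cite[Theorem~6]{BCW}, which we phrase as a search for a longest chain of
sets.

\begin{theorem}\label{thm:scmd}
\textsc{Single-Crossing} \MD{} can be solved in $O(n^3m^2)$ time.
\end{theorem}

\begin{proof}
Let $\Delta(z,v)$ be the set of pairs of alternatives on which the voters $z$ and
$v$ disagree. A list $v_1,\dots,v_t$ of voters is single-crossing if and only if
\[
\Delta(z,v_1)\subseteq\dots\subseteq\Delta(z,v_t)
\quad\text{for some voter } z .
\]
Indeed, a pair changes its order exactly when it enters or leaves these sets.
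Along a chain this happens at most once. Conversely, for a single-crossing list
take $z=v_1$; the first set is empty, and a pair that has entered cannot leave.

For each $z$, sort the voters by increasing $|\Delta(z,\cdot)|$. Ties are
harmless, since nested sets of equal size are equal. With $\max\emptyset=0$,
compute in this order
\[
\ell_z(v)=1+\max\{\ell_z(w) : w \text{ precedes } v
\text{ and } \Delta(z,w)\subseteq\Delta(z,v)\}.
\]
The largest value $\ell_z(v)$ is the largest number of voters that can be kept.
The work is dominated by at most $n^3$ inclusion tests, each taking $O(m^2)$
time.
\end{proof}

\section{Conclusion}\label{sec:end}

Theorems~\ref{thm:md}--\ref{thm:scmd} establish all of Table~\ref{tab:main}. The
fifteen hard problems are hard for the same reason: once each vertex has a copy,
each edge can be turned into an obstruction on its endpoints and their copies.

In all three reductions the least number of deletions equals the size of a
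smallest vertex cover, and erasing primes turns any solution into a vertex cover
that is no larger. Hence, for any constant~$\rho$, a polynomial-time
$\rho$-approximation for one of the fifteen problems gives one for
\textsc{Vertex Cover}. Approximation algorithms for these problems are given by
Elkind and Lackner~\cite{EL}. Our reductions cannot exclude any ratio $\rho\ge2$,
and it would be interesting to know whether equally simple constructions from
hypergraphs can.

\end{document}
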